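\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Goodman surgery by monotone interpolation]
{Goodman surgery on projectively Anosov flows by monotone interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Salmoiraghi showed that a bi-contact structure survives positive Goodman
surgery along a Legendrian-transverse knot. We give a short and
self-contained proof. In a flow box around the knot, the structure is a
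pair of functions that increase along the flow. Both are negative at the
entrance and positive at the exit, and a positive shear keeps them so. One
interpolation formula then produces both new contact structures, and their
transversality follows from monotonicity. The proof uses no Reeb flow, no
deformation to an invariant model and no error estimate.
\end{abstract}

\maketitle

\section{Introduction}

Anosov flows in dimension three are closely tied to contact geometry.
Mitsumatsu \cite{Mit} and Eliashberg and Thurston \cite{ET} observed that
such a flow, if its weak foliations are orientable, is tangent to a negative
and a positive contact structure that meet transversely. A pair
$(\xi_-,\xi_+)$ of this kind is a {\it bi-contact structure}. The flows
tangent to such pairs are {\it projectively Anosov}, and many of them are
not Anosov.

Following Handel and Thurston \cite{HT}, Goodman \cite{Goo} built new Anosov
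flows by cutting along a transverse annulus near a closed orbit and regluing
with a Dehn twist. Salmoiraghi \cite[Theorem 1]{Sal22} extended her operation
to all bi-contact structures. His surgery takes place along a
{\it Legendrian-transverse} knot, that is, a knot tangent to $\xi_-$ and
transverse to $\xi_+$. Hozoori \cite{Hoz21} showed that, for a suitable
supporting structure, such knots can be found near any closed orbit of an
Anosov flow with orientable weak foliations. The purpose of this paper is to
give a simpler proof of Salmoiraghi's theorem, in the following precise form.

\begin{maintheorem}[Salmoiraghi]
\label{main}
Let $K$ be a Legendrian-transverse knot for a $C^1$ bi-contact structure
$(\xi_-,\xi_+)$ on a $3$-manifold $M$, and let $U$ be a neighborhood of $K$.
There is an annulus $C\subset U$, containing $K$ and transverse to the flow,
such that for every integer $q\geq 1$ the manifold $M_q$ obtained by
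$(1,q)$-surgery on $C$ carries a bi-contact structure equal to
$(\xi_-,\xi_+)$ outside $U$.

If the line field $\xi_-\cap\xi_+$ is smooth near $K$, the new flow lines are
the old ones, cut along $C$ and reglued. Otherwise this holds after an
arbitrarily $C^1$-small smoothing of the line field inside $U$.
\end{maintheorem}

Every closed oriented $3$-manifold carries some bi-contact structure
\cite{ADN}. The content of the theorem is that the structure on $M_q$ comes
from the given one by a local operation and supports the surgered flow.

\subsubsection*{Comparison with the original proof}
The argument of \cite[Section 4]{Sal22} has three steps. First, the Reeb flow
of a form defining $\xi_-$ is used to sweep out an annulus foliated by
Legendrian circles. Second, both contact structures are deformed to a model
whose coefficients depend only on the time of the flow. Third, each form
receives its own correction term. The correction of $\xi_-$ works against the
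contact condition, and it is controlled by an estimate on a layer whose
thickness is of order $1/q$. The corrected planes must also be kept
transverse.

We keep the shear of \cite{Sal22} and its way of writing the forms as
$dw+a\,ds$ and $ds+b\,dw$. Instead of matching the planes across the annulus,
we fill in a whole flow box from its boundary. All we need to know about the
filling problem is that $a$ and $b$ must go from negative to positive values.
So the annulus need not be foliated by Legendrian circles, and $a,b$ may
depend on all three coordinates; this removes the first two steps. In place
of the third, one formula treats both contact structures, and every term of
its derivative has the right sign. Transversality is the inequality $ab<1$,
which for increasing functions passes from the two ends of an interval to its
interior.

\subsubsection*{Relation to other work}
The reason for the sign of $q$, namely that a positive shear maps a quadrant
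into itself, comes from the cone field arguments of \cite{HT}, \cite{Goo} and
\cite{FH}. Tsang \cite{Tsa} gives a general version of these arguments for
(pseudo-)Anosov flows. Reading the contact condition as monotone rotation
along a tangent flow is classical (\cite{Mit}, \cite{ET}). The closest
relative of our filling step is in recent work of Hozoori
\cite[Section 3]{Hoz26}, who extends boundary bi-foliations to bi-contact
structures on product and hyperbolic plugs, with a cyclic order condition
along the crossing orbits. Formula \eqref{fill} below is an explicit instance
of that principle. A different surgery, along an annulus tangent to the flow
and with an additional hypothesis on a Reeb field, was introduced in
\cite{Sal21} and is used in \cite{PS} and \cite{BST}. Our proof of
Theorem~\ref{main} does not rely on any of these results.

\section{Projectively Anosov flows and bi-contact structures}

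Throughout, $M$ is an oriented smooth $3$-manifold without boundary, knots
are smooth, and $S^1=\mathbb{R}/2\pi\mathbb{Z}$.

\begin{definition}
A {\it bi-contact structure} is a pair of transverse plane fields
$\xi_\pm=\ker\alpha_\pm$, where $\alpha_\pm$ are $C^1$ forms with
$\alpha_-\wedge d\alpha_-<0<\alpha_+\wedge d\alpha_+$. It {\it supports} a
nowhere zero vector field $X$ if $X$ spans $\xi_-\cap\xi_+$.
\end{definition}

A nowhere zero vector field $X$ on a closed manifold is {\it projectively
Anosov} if the flow it induces on $TM/\langle X\rangle$ has a dominated
splitting. The next result serves only to translate Theorem~\ref{main} into
dynamical language.

\begin{proposition}[\cite{Mit}, \cite{ET}]
\label{mit}
A $C^1$ vector field on a closed oriented $3$-manifold is supported by a
bi-contact structure if and only if it is projectively Anosov with orientable
invariant line bundles.
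\end{proposition}

\subsection{Slopes in a flow box}
By a {\it flow box} for $X$ we mean a smoothly embedded copy of
\[
\Lambda=S^1\times[-\epsilon,\epsilon]\times[-2\tau,2\tau]
\]
in $M$, with coordinates $(s,w,t)$, such that $X=\partial_t$ and
$dV=ds\wedge dt\wedge dw$ is positive. We say that a pair of plane fields has
{\it slopes} $(a,b)$ if it is defined by the forms
\[
\theta_-=dw+a\,ds,\qquad \theta_+=ds+b\,dw,
\]
where $a$ and $b$ are functions of $(s,w,t)$. Writing a dot for $\partial_t$,
we have
\begin{equation}
\label{slopes}
\theta_-\wedge d\theta_-=-\dot a\,dV,\qquad
\theta_+\wedge d\theta_+=\dot b\,dV,\qquad
\theta_+\wedge\theta_-=(1-ab)\,ds\wedge dw .
\end{equation}
Hence the pair is a bi-contact structure exactly when $\dot a>0$, $\dot b>0$
and $ab\neq1$, and it then supports $X$.

\subsection{Regularity}
The following routine lemma is needed only when the forms are not smooth.

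\begin{lemma}
\label{smooth}
Let $K$ be Legendrian-transverse and let $U$ be a neighborhood of $K$. An
arbitrarily $C^1$-small perturbation of $\alpha_\pm$ inside $U$ makes the
bi-contact structure smooth near $K$ and keeps $K$ Legendrian-transverse. If
the line field $\xi_-\cap\xi_+$ is smooth near $K$, it can be left unchanged.
\end{lemma}

\begin{proof}
Take smooth coordinates $(s,x,y)$ on a compact tube in $U$ around
$K=\{x=y=0\}$, and a smooth cutoff $\chi$ supported inside the tube and equal
to $1$ near $K$. Let $\beta_\pm$ be smooth forms $C^1$-close to $\alpha_\pm$
on the tube. Since $\alpha_-(\partial_s)=0$ on $K$, the function
$h(s)=\beta_-(\partial_s)|_{(s,0,0)}$ is $C^1$-small. Subtracting $h\,ds$ from
$\beta_-$, we may assume that $h=0$. The forms
$\alpha_\pm+\chi(\beta_\pm-\alpha_\pm)$ are then smooth near $K$ and keep $K$
Legendrian, and all the other conditions are $C^1$-open. If the line field is
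smooth, choose the coordinates so that $\partial_y$ spans it, which is
possible because it is nowhere tangent to $K$. Then $\alpha_\pm$ have no $dy$
term, and we take $\beta_\pm$ without one.
\end{proof}

\section{Dehn type surgery on a transverse annulus}
\label{dehn}

We recall Goodman's cut and paste operation \cite{Goo}. Let $\Lambda$ be a
flow box, with middle annulus $C=\{t=0\}$ and core $K=\{w=t=0\}$. Given an
integer $q\geq1$, choose a smooth function
$f:[-\epsilon,\epsilon]\to\mathbb{R}$ such that, for some
$0<\delta<\epsilon$,
\[
f'\geq0,\qquad f(w)=0\ \text{ for } w\leq-\delta,\qquad
f(w)=2\pi q\ \text{ for } w\geq\delta .
\]
The {\it shear}
\[
F(s,w,t)=(s+f(w),w,t)
\]
preserves $\partial_t$ and $dV$, and it is the identity for $|w|\geq\delta$.
Cut $M$ along $C$, and glue each point $p$ on the side $t\leq0$ to the point
$F(p)$ on the side $t\geq0$. Call the result $M_q$.

The reglued box is parametrized by the map
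\[
\Psi:\Lambda\to M_q,\qquad
\Psi=\mathrm{id}\ \text{ on }\{t\leq0\},\qquad
\Psi=F\ \text{ on }\{t\geq0\}.
\]
This chart extends the smooth structure and the orientation of $M\setminus C$
to $M_q$. It also extends $X$ to a vector field $\tilde X$ on $M_q$, for which
$\Psi$ is a flow box.

To identify $M_q$, let $\lambda$ be an $s$-circle on the boundary of the solid
torus $\Lambda$. Let $\mu$ be the boundary of the meridian disk $\{s=0\}$,
oriented by $dt\wedge dw$. On $\partial\Lambda$ the map $\Psi$ differs from
the identity only on the face $t=2\tau$, which $\mu$ crosses once, with $w$
increasing. So the new meridian $\Psi(\mu)$ is homologous to $\mu+q\lambda$.
Thus $M_q$ is the {\it $(1,q)$-surgery} on $K$, for the framing given by $C$.

\section{Surgery on projectively Anosov flows}
\label{surgery}

Let $K$ be a Legendrian-transverse knot for a bi-contact structure
$(\xi_-,\xi_+)$ supporting $X$. Until the last paragraph of this section we
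assume that $\xi_\pm$ and $X$ are smooth near $K$. We first choose a flow box.
This does not involve any change of the plane fields.

\begin{lemma}
\label{box}
Every neighborhood of $K$ contains a flow box $\Lambda$ with core $K$ in which
$(\xi_-,\xi_+)$ has slopes $(a,b)$ satisfying
\begin{enumerate}
\item[(i)] $\dot a>0$, $\dot b>0$ and $ab<1$ on $\Lambda$;
\item[(ii)] $a,b<0$ for $t\leq-\tau$, and $a,b>0$ for $t\geq\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a Riemannian metric and parametrize $K$ by $s\in S^1$. Since $K$ is
transverse to $\xi_+$, there is a unique unit vector $V(s)\in\xi_+$ at $K(s)$,
orthogonal to $X$, such that $(K'(s),X,V(s))$ is a positive frame. If $\phi^t$
is the local flow of $X$, the map
\[
(s,w,t)\longmapsto\phi^t\bigl(\exp_{K(s)}(wV(s))\bigr)
\]
gives coordinates near $K$ with $X=\partial_t$ and $dV>0$. Both plane fields
contain $\partial_t$, and along $K$ they are $\xi_-=\ker dw$ and
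$\xi_+=\ker ds$. So near $K$ they have slopes $(a,b)$, with $a=b=0$ on $K$.
By \eqref{slopes}, property (i) holds when $\epsilon$ and $\tau$ are small.

It follows that on $\{w=0\}$ both slopes are negative at $t=-\tau$ and
positive at $t=\tau$. Keeping $\tau$ fixed, decrease $\epsilon$ until this is
true for all $|w|\leq\epsilon$. Monotonicity in $t$ gives (ii).
\end{proof}

Since $\partial_w$ is transverse to $\xi_-$, the framing given by $C$ is the
contact framing of $K$ for $\xi_-$.

\subsection{The sheared slopes and the interpolation}
Perform the surgery of Section~\ref{dehn} in this box, with any $q\geq1$, and
read the old plane fields in the chart $\Psi$. For $t<0$, and also for
$|w|\geq\delta$, their slopes are still $(a,b)$. For $t>0$ they are defined by
\[
F^*\theta_-=\bigl(1+f'\cdot(a\circ F)\bigr)\,dw+(a\circ F)\,ds,\qquad
F^*\theta_+=ds+(b\circ F+f')\,dw .
\]
On the top part $T=\{t\geq\tau\}$ of the box, $a\circ F$ and $b\circ F$ are
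positive and $f'\geq0$. So the slopes there are the positive functions
\[
A=\frac{a\circ F}{1+f'\cdot(a\circ F)},\qquad B=b\circ F+f' .
\]
By (i) they satisfy
\begin{equation}
\label{top}
\dot A=\frac{\dot a\circ F}{(1+f'\cdot(a\circ F))^2}>0,\qquad
\dot B=\dot b\circ F>0,\qquad
1-AB=\frac{(1-ab)\circ F}{1+f'\cdot(a\circ F)}>0 .
\end{equation}

We join $(a,b)$ at the bottom to $(A,B)$ at the top by way of a small multiple
of $(a,b)$. Choose a smooth function $c=c(w)$ with values in $(0,1]$, equal to
$1$ near $w=\pm\epsilon$, such that
\begin{equation}
\label{c}
ca\leq A\quad\text{and}\quad cb\leq B\qquad\text{on }T .
\end{equation}
It is enough to let $c$ be a small constant for $|w|\leq\delta$, because $A$
and $B$ are positive on the compact set $T$ and $(A,B)=(a,b)$ for
$|w|\geq\delta$. Let $\rho:\mathbb{R}\to[0,1]$ be smooth and nondecreasing,
with $\rho(t)=0$ for $t\leq4\tau/3$ and $\rho(t)=1$ for $t\geq5\tau/3$. Put
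$\rho_\pm(t)=\rho(\pm t)$ and define
\begin{equation}
\label{fill}
\begin{aligned}
\tilde a&=\rho_-\,a+(1-\rho_--\rho_+)\,ca+\rho_+\,A,\\
\tilde b&=\rho_-\,b+(1-\rho_--\rho_+)\,cb+\rho_+\,B .
\end{aligned}
\end{equation}
The last terms are extended by zero outside $T$, so $\tilde a$ and $\tilde b$
are smooth on $\Lambda$.

\begin{theorem}
\label{bi}
The plane fields with slopes $(\tilde a,\tilde b)$ in the chart $\Psi$,
together with $(\xi_-,\xi_+)$ outside the box, form a bi-contact structure on
$M_q$ that supports $\tilde X$.
\end{theorem}

\begin{proof}
{\it Gluing.} We have $(\tilde a,\tilde b)=(a,b)$ near $t=-2\tau$ and near
$w=\pm\epsilon$, and $(\tilde a,\tilde b)=(A,B)$ near $t=2\tau$. So the new
plane fields coincide with the old ones near $\partial\Lambda$. Their
coorientations match as well, since $1+f'\cdot(a\circ F)>0$ on $T$. By
\eqref{slopes} it remains to prove that $\partial_t\tilde a>0$,
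$\partial_t\tilde b>0$ and $\tilde a\tilde b<1$.

{\it The contact conditions.} Differentiating \eqref{fill} gives
\[
\partial_t\tilde a=
\bigl[\rho_-\,\dot a+(1-\rho_--\rho_+)\,c\dot a+\rho_+\,\dot A\bigr]
+\dot\rho_-\,(1-c)\,a+\dot\rho_+\,(A-ca).
\]
The bracket is a convex combination of positive numbers, by (i) and
\eqref{top}. The second term is nonnegative, because $\dot\rho_-\leq0$ is
supported where $a<0$. The third is nonnegative by \eqref{c}, because
$\dot\rho_+\geq0$ is supported in $T$. Hence $\partial_t\tilde a>0$. The same
computation with $b,B$ in place of $a,A$ gives $\partial_t\tilde b>0$.

{\it Transversality.} Suppose that $\tilde a\tilde b\geq1$ at some point. If
both factors are positive there, their product grows as $t$ increases, so
$AB\geq1$ at a point of the face $t=2\tau$. This contradicts \eqref{top}. If
both are negative, their product grows as $t$ decreases, so $ab\geq1$ at a
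point of the face $t=-2\tau$. This contradicts (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{smooth} we may assume that the structure is smooth near $K$, and
we choose $X$ smooth there. Take a box $\Lambda\subset U$ from
Lemma~\ref{box}. Its middle annulus $C$ does not depend on $q$, and
Theorem~\ref{bi} gives the required structure on $M_q$ for every $q\geq1$. If
the smoothing moved the line field, then $C$ is also transverse to the
original one, provided the perturbation and $\epsilon$ are small, because $V$
depends continuously on the plane fields.
\end{proof}

\section{Dynamical meaning of the construction}

Theorem~\ref{bi} and Proposition~\ref{mit} give the statement for flows.

\begin{corollary}
In the setting of Section~\ref{surgery}, suppose that $M$ is closed and $X$ is
$C^1$. For every $q\geq1$ and every shear as in Section~\ref{dehn}, the vector
field $\tilde X$ obtained by Goodman surgery on $C$ is projectively Anosov.
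\end{corollary}

\begin{remark}
Theorem~\ref{bi} uses only properties (i) and (ii) of the box. In the
coordinates of \cite[Lemma 4.1]{Sal22} both slopes vanish on the whole
annulus, so these properties hold for small $\tau$. The argument therefore
applies to the annulus used there, and for the same shear it yields the same
flow.
\end{remark}

\begin{remark}
Property (ii) is the cone condition behind Goodman's argument. In
$TM/\langle X\rangle$, compare the cone $\{v:\theta_-(v)\theta_+(v)\geq0\}$
with the pair of quadrants $Q=\{v:ds(v)\,dw(v)\geq0\}$. By (ii), the cone lies
in $Q$ at the entrance of the box and contains $Q$ at the exit. Since
$f'\geq0$, the shear maps $Q$ into itself, so the reglued flow still carries
the entrance cone into the exit cone. Formula \eqref{fill} supplies a strictly
increasing family of cones between the two.
\end{remark}

\end{document}
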